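\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{branch}{Rule}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Os}{O^{*}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\hcd}{\textsc{Highly Connected Deletion}\xspace}

\begin{document}

\title{A Simple Parameterized Algorithm for Partitioning Graphs into Highly Connected Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A common way to cluster a graph is to delete few edges so that every remaining component is dense. In \hcd one may delete at most $k$ edges, and afterwards each vertex must be adjacent to more than half of the vertices of its component. Bliznets and Karpov solved this problem in time $\Os(3^k)$. Their proof combines a reduction rule based on edge cuts, fast subset convolution and an analysis of four cases.

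We give a short, elementary and self-contained proof of their theorem. It consists of one branching rule, one counting lemma and the textbook dynamic programming over subsets. If subset convolution is added, the same lemma gives the better bound $\Os(2.4^k)$.
\end{abstract}

\section{Introduction}

In graph-based clustering, edges join similar objects, and the aim is to split the graph into dense pieces with few edges between them. Real data seldom split into cliques, so weaker notions of density are used. We consider the one on which Hartuv and Shamir~\cite{HS00} based their HCS algorithm. A graph on $n\ge 2$ vertices is \emph{highly connected} if all its degrees exceed $n/2$. By a theorem of Chartrand~\cite{Cha66}, this is the same as having edge connectivity above $n/2$. A single vertex is usually accepted as highly connected too, and our proofs are valid with or without this convention.

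HCS removes minimum cuts greedily and may delete many more edges than necessary. H\"uffner, Komusiewicz, Liebtrau and Niedermeier~\cite{HKLN14} therefore introduced the exact problem.

\medskip
\noindent\fbox{\begin{minipage}{.95\textwidth}
\hcd\\
\textbf{Instance:} A graph $G=(V,E)$ and an integer $k$.\\
\textbf{Task:} Decide whether some set $F\subseteq E$ with $|F|\le k$ leaves only highly connected components in $G-F$.
\end{minipage}}
\medskip

They proved that it is NP-hard and, under the exponential-time hypothesis, has no subexponential algorithm. They also gave a kernel with $O(k^{1.5})$ vertices and algorithms with running times $\Os(3^n)$ and $\Os(81^k)$, where $\Os$ hides factors polynomial in the input size. An account of these results is given in~\cite{KNN16}. Bliznets and Karpov~\cite{BK17} lowered the two running times to $\Os(2^n)$ and $\Os(3^k)$. They also found subexponential algorithms for three related problems, which we do not treat here. Later, Golovach and Thilikos~\cite{GT18} studied clusters with prescribed connectivities. We know of no later simplification or improvement of the $\Os(3^k)$ algorithm.

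That algorithm first branches until all components have diameter at most two. A reduction rule from~\cite{HKLN14}, which removes large sets that no small cut can split, then bounds the size of a component by $4k$. Four cases remain, distinguished by whether some vertex loses no edge, whether $n\le1.57k$, and whether a certain cluster has more than $2n-3.14k$ vertices. All four need fast subset convolution~\cite{BHKK07}. One also needs an optimization over binomial coefficients, and two need convolutions designed for them.

\medskip
\textbf{Our results:}
We give a simpler proof of the $\Os(3^k)$ bound (Theorem~2 in the arXiv version of~\cite{BK17}). The idea is to branch slightly more, namely also on vertices at distance two that have fewer than three common neighbors. After that, all clusters of a component but one lie in a set of at most $k$ vertices. This set can be read off from the degrees once three vertices are guessed, so plain dynamic programming finishes the job. The reduction rule, subset convolution, the binomial estimates and the four cases are no longer needed.

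The whole proof is in Section~\ref{sec:main}. Section~\ref{sec:faster} is a supplement which shows that the same approach improves the running time; see Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}
\hline
Source & Running time & Results used without proof\\ \hline
Bliznets and Karpov~\cite{BK17} & $\Os(3^k)$ & reduction rules, binomial bound,\\
 & & subset convolution\\ \hline
Theorem~\ref{thm:main} & $\Os(3^k)$ & none\\ \hline
Theorem~\ref{thm:faster} & $\Os(2.4^k)$ & subset convolution\\ \hline
\end{tabular}
\caption{Algorithms for \hcd}\label{tab:results}
\end{table}

Several ingredients come from earlier work and are reproved here. Lemma~\ref{lem:common} and the dynamic programming over subsets are due to H\"uffner et al.~\cite{HKLN14}. The cases of Rule~\ref{rule:conflict} for distances one and three appear in~\cite{HKLN14,BK17}. Guessing a vertex that loses at most one edge, in order to learn half of its cluster, is an idea of Bliznets and Karpov~\cite{BK17}. Our contribution is the branching at distance two and the degree count in Lemma~\ref{lem:small} that it makes possible.

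\section{Algorithms for partitioning}

\subsection{\hcd}\label{sec:main}

We write $N[v]$ for the set consisting of $v$ and its neighbors in $G$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. A set $F\subseteq E$ is a \emph{solution} if all components of $G-F$ are highly connected. The vertex sets of these components are its \emph{clusters}. Let $\opt(G)$ be the minimum size of a solution, or $\infty$ if there is none.

\begin{theorem}\label{thm:main}
\hcd can be solved deterministically in time $\Os(3^k)$.
\end{theorem}

We begin with a simple reason for two vertices to be separated.

\begin{definition}
Distinct vertices $u,v$ are \emph{in conflict} if $|N[u]\cap N[v]|\le2$. A graph with no such pair is \emph{conflict-free}.
\end{definition}

\begin{lemma}\label{lem:common}
In every solution, vertices in conflict lie in different clusters.
\end{lemma}

\begin{proof}
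Let $u,v$ be distinct vertices of a cluster $C$. Each of $N[u]$ and $N[v]$ contains more than $|C|/2+1$ vertices of $C$, so they share more than two.
\end{proof}

\begin{branch}\label{rule:conflict}
If two vertices in conflict are joined by a path $P$ with at most three edges, branch into the instances $(G-e,\,k-1)$ for $e\in E(P)$.
\end{branch}

The rule is correct, since by Lemma~\ref{lem:common} every solution contains an edge of $P$. Suppose that it does not apply. Two vertices at distance exactly three would be in conflict, so every component has diameter at most two. The rule would then apply to any conflict inside a component. Hence \emph{every component is conflict-free}.

The next lemma is the heart of the proof. For $s\in V$ put
\[
L(s)=\{\,v\in V\setminus N[s] : \deg(v)\le k/2+1\,\}.
\]

\begin{lemma}\label{lem:small}
Let $G$ be a conflict-free graph with more than $k$ vertices, and let $F$ be a solution with $|F|\le k$. Then there are a vertex $s$ and a set $Z$ of at most two vertices such that $L(s)\cup Z$ has size at most $k$ and contains all clusters other than the cluster of $s$.
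\end{lemma}

\begin{proof}
The edges of $F$ have at most $2k<2|V|$ ends, so some vertex $s$ is incident with at most one of them. Let $C$ be the cluster of $s$, and put $R=V\setminus C$ and $r=|R|$. Then $|N[s]\cap R|\le1$ and $e(R,C)\le k$.

For $x\in R$, the set $N[x]\cap N[s]$ has at least three vertices, and at most one of them lies in $R$. Thus \emph{every vertex of $R$ has at least two neighbors in $C$}. In particular, $r\le k/2$.

Take $Z=R\setminus L(s)$, so that $R\subseteq L(s)\cup Z$. To bound $|Z|$, consider distinct $x,y\in R$. Each has at most $r-1$ neighbors in $R$, and the other vertices of $R$ use at least $2(r-2)$ of the edges between $R$ and $C$. Therefore
\[
\deg(x)+\deg(y)\le 2(r-1)+k-2(r-2)=k+2 .
\]
So at most one vertex of $R$ has degree above $k/2+1$. As at most one vertex of $R$ lies in $N[s]$, we get $|Z|\le2$.

Finally, $|L(s)\cup Z|=r+|L(s)\cap C|$, so it remains to show that $|L(s)\cap C|\le k/2$. We may assume that there is a vertex $v\in L(s)\cap C$. Both $s$ and $v$ have more than $|C|/2$ neighbors in $C$, and hence
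\[
|L(s)\cap C|\le|C\setminus N[s]|<|C|/2-1<\deg(v)-1\le k/2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dp}
Given a conflict-free graph $G$ and $k\ge0$, in time $\Os(3^k)$ we can compute $\opt(G)$ or report correctly that $\opt(G)>k$.
\end{lemma}

\begin{proof}
Write $\opt(X)$ for $\opt(G[X])$, with $\opt(\varnothing)=0$. A minimum solution deletes no edge inside a cluster. Splitting off one cluster $X\setminus R$ therefore gives, for nonempty $X\subseteq V$,
\begin{equation}\label{eq:dp}
\opt(X)=\min_{\substack{R\subsetneq X\\ G[X\setminus R]\text{ highly connected}}}
\bigl(e(R,X\setminus R)+\opt(R)\bigr),
\end{equation}
where an empty minimum is $\infty$. For a set $U\subseteq V$ there are $3^{|U|}$ pairs $R\subseteq X\subseteq U$. So we can tabulate $\opt$ on all subsets of $U$, in order of size, in time $\Os(3^{|U|})$. If $|V|\le k$, we take $U=V$ and are done.

Otherwise we try each of the $O(|V|^3)$ sets $U=L(s)\cup Z$ with $s\in V$, $|Z|\le2$ and $|U|\le k$. We tabulate $\opt$ on the subsets of $U$, and then evaluate the right side of~\eqref{eq:dp} for $X=V$ using only sets $R\subseteq U$. Every value obtained is at least $\opt(G)$. If $\opt(G)\le k$, then one of them equals $\opt(G)$, by Lemma~\ref{lem:small} applied to a minimum solution. We return the least value if it is at most $k$, and otherwise report that $\opt(G)>k$.
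\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k\le|E|$. Apply Rule~\ref{rule:conflict} as long as possible, and reject any branch whose parameter becomes negative. When the rule does not apply to an instance $(G',k')$, all components of $G'$ are conflict-free. Since $\opt(G')$ is the sum of their optima, Lemma~\ref{lem:dp} decides whether $\opt(G')\le k'$.

The search tree has at most $k+2$ levels. Level $d$ has at most $3^d$ nodes, and each of them takes time $\Os(3^{k-d})$. The total time is $\Os(3^k)$.
\end{proof}

Algorithm~\ref{alg:main} summarizes the procedure. To output a solution, record the edges deleted by the branching and the minimizers in~\eqref{eq:dp}. To find a minimum one, try $k=0,1,2,\dots$ in turn.

\begin{algorithm}[ht]
\caption{}\label{alg:main}
\begin{algorithmic}
\Function{Solve}{$G,k$}
\If{$k<0$} \Return NO \EndIf
\If{a path $P$ with at most three edges joins two vertices in conflict}
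  \State \Return $\bigvee_{e\in E(P)}$ \Call{Solve}{$G-e,\,k-1$}
\EndIf
\For{each component $H$ of $G$}
  \State $a_H\gets\min\{\opt(H),\,k+1\}$ \Comment{Lemma~\ref{lem:dp}}
\EndFor
\State \Return YES if $\sum_H a_H\le k$, and NO otherwise
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Faster \hcd}\label{sec:faster}

The proof above did not use subset convolution. If we allow it, a small change in the branching lowers the base of the exponent.

\begin{theorem}\label{thm:faster}
\hcd can be solved deterministically in time $\Os(2.4^k)$.
\end{theorem}

We need the following result of Bj\"orklund, Husfeldt, Kaski and Koivisto.

\begin{proposition}[\cite{BHKK07}]\label{prop:conv}
Given $f,g\colon 2^U\to\{0,\dots,M\}$, the values
$(f*g)(X)=\min_{R\subseteq X}\bigl(f(R)+g(X\setminus R)\bigr)$
for all $X\subseteq U$ can be computed in total time $2^{|U|}\operatorname{poly}(|U|,M)$.
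\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:faster}]
First we tabulate $\opt$ on the subsets of a nonempty set $U$ as in the $\Os(2^n)$ algorithm of~\cite{BK17}. For $S\subseteq U$, let $f(S)=e(S,U\setminus S)$ if $S$ is empty or $G[S]$ is highly connected, and let $f(S)=2|E|+1$ otherwise. Consider the convolution of $|U|$ copies of $f$. Its value at $X$ is $2\opt(X)+e(X,U\setminus X)\le2|E|$ if $\opt(X)$ is finite, and exceeds $2|E|$ otherwise. By Proposition~\ref{prop:conv} the table takes time $\Os(2^{|U|})$, so Lemma~\ref{lem:dp} holds with running time $\Os(2^k)$.

Next we change the branching. We apply Rule~\ref{rule:conflict} only to paths with at most two edges. Suppose that no such path joins a conflicting pair, but there is a shortest path $u,x,y,v$ with three edges. The vertices $x$ and $v$ are at distance two and are not in conflict, so they have three common neighbors $y_1,y_2,y_3$. The vertices $u$ and $v$ are in conflict. A solution that keeps the edge $ux$ must therefore separate $x$ from $v$, and so contains an edge of each of the three edge-disjoint paths $x,y_i,v$. We make one branch that deletes $ux$, with parameter $k-1$, and eight branches that delete one edge from each of these paths, with parameter $k-3$. When neither branching applies, all components are conflict-free as before.

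Since
\[
\frac{2}{2.4}<1\qquad\text{and}\qquad\frac1{2.4}+\frac8{2.4^3}=\frac{215}{216}<1,
\]
the sum of $2.4^{k'}$ over the instances $(G',k')$ on any level of the search tree is at most $2.4^k$. Each node takes time $\Os(2^{k'})$, and there are at most $k+2$ levels. The total time is $\Os(2.4^k)$.
\end{proof}

\end{document}
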